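# The 3-Kimura claw variety on the torus: a proof by one ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michałek proved that, for the 3-Kimura model, the dense torus orbit of the claw tree variety is the scheme-theoretic intersection of the dense orbits for the other trees, and that two trees suffice. We prove this, for every finite abelian group, by computing one ratio of two coordinates in two ways. We then give a short proof that quadrics and cubics define the dense orbit for every tree and every finite abelian group. We also determine the intersection of the dense orbits of any two trees.

## 1. Statements and previous work

Let $G$ be a finite abelian group. The 3-Kimura model is the case $G=\mathbb Z_2\times\mathbb Z_2$. Fix $n\ge 3$. A *socket* is an element of
$$S=\{s\in G^n : s_1+\dots+s_n=0\}.$$

Trees have leaves labelled $1,\dots,n$. An edge $e$ divides the leaves into two sets, which form its *split*. Choose one of the two sets, $A_e$, and put $s(e)=\sum_{i\in A_e}s_i$. The variety $X_T\subset\mathbb C^S$ of a tree $T$ is the closure of the set of functions $p:S\to\mathbb C$ of the form
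$$p(s)=\prod_{e\in E(T)} f_e\bigl(s(e)\bigr),\qquad f_e:G\to\mathbb C. \tag{1}$$
This is the variety $X(T,G)$ of [M1]. Choosing the other side of $e$ replaces $s(e)$ by $-s(e)$ and does not change $X_T$. Suppressing a vertex of degree two merges two factors and does not change $X_T$ either, so we assume there are no such vertices.

Put $U=(\mathbb C^*)^S$ and $H_T=X_T\cap U$. Let $J_T$ be the ideal of $H_T$ in the Laurent polynomial ring $R=\mathbb C[x_s^{\pm1}:s\in S]$. Thus $J_T$ is the ideal of $X_T$ localized at all the coordinates.

The *claw* $K$ is the tree with no inner edge. For $n\ge4$, let $T_{ij}$ be the tree whose only inner edge separates $\{i,j\}$ from the other leaves.

**Theorem 1.** *For every $G$ and every $n\ge4$,*
$$H_K=H_{T_{12}}\cap H_{T_{13}}=\bigcap_{T\ne K}H_T$$
*as schemes. That is, $J_K=J_{T_{12}}+J_{T_{13}}=\sum_{T\neq K}J_T$.*

### Previous work

- For $G=\mathbb Z_2$, Donten-Bury and Michałek [DM] showed that $X_K$ is the intersection of the other $X_T$, even without restricting to $U$.
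- For $G=\mathbb Z_2\times\mathbb Z_2$, Theorem 1 is the main theorem of [M1] (Conjecture 5.1, Theorem 5.12 and Remark 5.13 in the arXiv version). That proof assumes the binary case. It maps a product of three binary models to the Kimura model and compares character lattices. As a consequence, the degree four conjecture of Sturmfels and Sullivant [SS] holds on $U$.
- Casanellas, Fernández-Sánchez and Michałek [CFM, Theorem 5.1] proved for every $G$ that $H_K$ is the intersection of the orbits of two trees. They obtain this while presenting each $H_T$ as a complete intersection of binomials of degree at most $|G|$. Their construction uses explicit lattice bases for three leaves, a gluing procedure, and an induction on $n$ that adds $|G|-1$ quadrics.
- For the Kimura model, the degree four bound was later proved for the whole projective scheme [M2]. It was then proved for the ideal itself by a long, computer-assisted argument [MV].

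### What is new

The main contribution is the proof of Theorem 1 in Section 3. It needs no generators of any ideal, dimension formula, induction, case distinction or decomposition of $G$. It uses no earlier result about phylogenetic varieties.

To recover the degree statement of [M1] as well, we prove the following sharper form. It replaces the bound $4$ of [M1] and the bound $|G|$ of [CFM] by $3$.

**Theorem 2.** *For every $G$ and every tree $T$, the ideal $J_T$ is generated by polynomial binomials of degree at most $3$.*

The ratio from Section 3 also handles arbitrary pairs of trees. Let $T\wedge T'$ be obtained from $T$ by contracting every edge whose split is not a split of $T'$.

**Theorem 3.** *For every $G$ and all trees $T,T'$, we have $H_T\cap H_{T'}=H_{T\wedge T'}$ as schemes.*

The analogous statement for the varieties $X_T$ is raised in [M1, Section 3.3] and disproved in the appendix of that paper. To my knowledge, Theorems 2 and 3 are new. Neither is used in the proof of Theorem 1. We make no claim about points outside $U$ and, unlike [CFM], we do not minimize the number of equations.

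## 2. Two standard facts about tori

**(A)** *$H_T$ is the set of functions (1) in which every $f_e$ is nowhere zero. In particular, it is the dense torus orbit of $X_T$.*

Indeed, that set is dense in $X_T$. It is also closed in $U$, because it is the image of a homomorphism of algebraic tori.

By a *binomial* we mean a difference $x^u-x^v$ of two monomials. The ideal $J_T$ is the kernel of the map $x_s\mapsto\prod_e y_{e,s(e)}$ of Laurent polynomial rings. This map sends monomials to monomials, so $J_T$ is generated by binomials.

**(B)** *Two ideals of $R$ that are generated by binomials and have the same zeros in $U$ are equal* (cf. [ES, Corollary 2.2]).

Indeed, the quotient of $R=\mathbb C[\mathbb Z^S]$ by binomials $x^u-x^v$ is the group algebra of $\mathbb Z^S/L$, where $L$ is generated by the differences $u-v$. Write $\mathbb Z^S/L\cong\mathbb Z^r\times\Gamma$ with $\Gamma$ finite. Since $\mathbb C[\Gamma]\cong\mathbb C^{|\Gamma|}$, the quotient is a product of Laurent polynomial rings and is therefore reduced. Both ideals are thus radical, and the Nullstellensatz applies.

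By (B), it suffices to prove each of the three theorems for sets of points.

## 3. Proof of Theorem 1

Taking $f_e=1$ on all inner edges shows that $H_K\subset H_T$ for every $T$. It remains to show that $H_{T_{12}}\cap H_{T_{13}}\subset H_K$.

Let $p\in H_{T_{12}}\cap H_{T_{13}}$. By (A), after grouping factors in (1), there are nowhere zero functions $F,F',f_i,f_i'$ with
$$p(s)=F(s_1,s_2)\prod_{i\ne1,2}f_i(s_i)=F'(s_1,s_3)\prod_{i\ne1,3}f'_i(s_i). \tag{2}$$
For $a,b\in G$, compute the following ratio from each of the two expressions:
$$\frac{p(a,\,b,\,0,\,-a-b,\,0,\dots,0)}{p(0,\,b,\,a,\,-a-b,\,0,\dots,0)}
=\frac{F(a,b)\,f_3(0)}{F(0,b)\,f_3(a)}
=\frac{F'(a,0)}{F'(0,a)}. \tag{3}$$
Hence $F(a,b)=f_1(a)f_2(b)$, where
$$f_1(a)=\frac{F'(a,0)\,f_3(a)}{F'(0,a)\,f_3(0)},\qquad f_2(b)=F(0,b).$$
Substituting in (2) gives $p(s)=\prod_{i=1}^n f_i(s_i)$ for every socket $s$. So $p\in H_K$. ∎

**Remark (lattice and projective forms).** Let $L_T=\{u\in\mathbb Z^S:x^u-1\in J_T\}$ be the lattice of characters that are trivial on $H_T$. By the description of quotients in (B), the equality of ideals in Theorem 1 is equivalent to
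$$L_K=L_{T_{12}}+L_{T_{13}}.$$
This is the form stated in [M1, Theorem 5.12 and Remark 5.13]. All these characters have degree zero, so the same equality gives the theorem for the projectivized orbits.

## 4. Proof of Theorem 2

Suppose that $p\in U$ satisfies every polynomial binomial of degree at most $3$ in $J_T$. We show that $p\in H_T$ by induction on $n$.

**Case 1: $n=3$.** We use commuting operators and a common eigenvector, a device familiar from Strassen's equations for tensors [St].

Write $q(a,b)=p(a,b,-a-b)$. For all $a,b,c\in G$,
$$q(a,b)\,q(a+b,c)\,q(a+c,0)=q(a,c)\,q(a+c,b)\,q(a+b,0). \tag{4}$$
To see this, note that on both sides the first arguments are $a,a+b,a+c$, the second arguments are $b,c,0$, and the sums of the two arguments are $a+b,a+c,a+b+c$, up to order. So (4) is a cubic binomial equation that holds on $H_K$, and $p$ satisfies it by hypothesis.

Define linear operators $M_b$ on the space of functions $v:G\to\mathbb C$ by
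$$(M_bv)(a)=\frac{q(a,b)}{q(a,0)}\,v(a+b).$$
Then
$$(M_bM_cv)(a)=\frac{q(a,b)\,q(a+b,c)}{q(a,0)\,q(a+b,0)}\,v(a+b+c),$$
which is symmetric in $b$ and $c$ by (4). The operators therefore commute and have a common eigenvector $v\ne0$. Writing $\lambda(b)$ for the eigenvalue of $M_b$, we get
$$q(a,b)\,v(a+b)=\lambda(b)\,q(a,0)\,v(a)\qquad\text{for all }a,b\in G.$$
If $v(a)=0$ for one $a$, this forces $v=0$. So $v$ is nowhere zero, and hence so is $\lambda$. Now
$$q(a,b)=\bigl[q(a,0)v(a)\bigr]\cdot\lambda(b)\cdot v(a+b)^{-1}$$
has the form (1).

**Case 2: $T$ has an inner edge $e$.** This is the edge gluing of [SS], which is elementary on the torus.

Let $A\,|\,B$ be the split of $e$, with $A=A_e$, and fix $i\in A$ and $j\in B$. Given a socket $s$, put $g=s(e)$. Define three sockets as follows, with all unspecified entries zero:

- $s'$ agrees with $s$ on $A$ and has $-g$ at $j$;
- $s''$ agrees with $s$ on $B$ and has $g$ at $i$;
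- $t_g$ has $g$ at $i$ and $-g$ at $j$.

The unordered pairs $\{s,t_g\}$ and $\{s',s''\}$ have the same restrictions to $A$ and the same restrictions to $B$. Every split of $T$ has one side contained in $A$ or in $B$. Hence the quadratic equation
$$p(s)\,p(t_g)=p(s')\,p(s'') \tag{5}$$
holds on $H_T$, and so it holds for our $p$.

Let $T_A$ be obtained from $T$ by collapsing the subtree on the $B$ side of $e$ to a single leaf $j$. It has fewer than $n$ leaves. Identify its sockets with the sockets supported on $A\cup\{j\}$. On these sockets, the factor in (1) of each collapsed edge is a function of $s(e)$ alone. So restriction maps $H_T$ into $H_{T_A}$, and every binomial of $J_{T_A}$ lies in $J_T$.

By induction, the restriction of $p$ lies in $H_{T_A}$. Thus $p(s')$ is a product of nowhere zero functions of the values $s'(d)=s(d)$, one for each edge $d$ of $T_A$. The same argument applies to $p(s'')$ on the other side. Finally, $p(t_g)$ is a nowhere zero function of $g=s(e)$. Solving (5) for $p(s)$ gives the form (1).

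**Case 3: $T=K$ and $n\ge4$.** The ideals $J_{T_{12}}$ and $J_{T_{13}}$ lie in $J_K$, so $p$ satisfies their binomials of degree at most $3$. By Case 2, $p\in H_{T_{12}}\cap H_{T_{13}}$. By Theorem 1, $p\in H_K$. ∎

**Remark (sharpness).** For $n=3$ and $|G|\ge3$, cubics are necessary. The ideal of $X_K$ is spanned by homogeneous binomials, none of which is linear. If $x_sx_t-x_ux_v$ belongs to it, then $u_i\in\{s_i,t_i\}$ for each $i$. So $u$ agrees with $s$ or $t$ in two positions, hence in all three, and the binomial is zero. On the other hand, (4) is nontrivial when $a=0$ and $b,c$ are distinct and nonzero.

## 5. Proof of Theorem 3

We compare the trees through sets of four leaves, a standard method in phylogenetics (see [SeS, Chapter 6]).

The inclusion $H_{T\wedge T'}\subset H_T\cap H_{T'}$ follows by taking $f_e=1$ on the extra edges. Conversely, let $p\in H_T\cap H_{T'}$. Contract inner edges of $T$ for as long as $p$ remains in $H_T$. We may then assume that $p\notin H_{T/e}$ for every inner edge $e$, and it suffices to show that every split of $T$ is a split of $T'$. Fix a factorization (1) of $p$ for $T$.

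The splits of pendant edges are common to all trees. Take the split of an inner edge of $T$, and choose leaves $i,m$ on opposite sides of it. Number the inner vertices on the path from $i$ to $m$ in $T$ as $1,\dots,r$. For each other leaf $j$, let $h(j)$ be the number of the vertex at which $j$ branches off this path. Since no vertex has degree two, $h$ takes every value in $\{1,\dots,r\}$. Define $h'$ in the same way from the path from $i$ to $m$ in $T'$.

**Claim.** *If $h(k)=h(j)+1$, then $h'(j)<h'(k)$.*

Let $e$ be the edge of $T$ between the vertices $h(j)$ and $h(k)$, and take $A_e\ni i$. It separates $\{i,j\}$ from $\{k,m\}$. No other edge of $T$ divides these four leaves into two pairs.

Suppose that $h'(j)\ge h'(k)$. Then no edge of $T'$ separates $\{i,j\}$ from $\{k,m\}$. The edges of a tree realize at most one of the three pairings of four leaves. We can therefore name the leaves so that $\{i,j\}=\{1,2\}$, $\{k,m\}=\{3,4\}$, and $T'$ realizes no pairing other than $13\,|\,24$.

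On sockets supported on these four leaves, $p$ now has both forms in (2), with $n=4$ and
$$F(a,b)=f_e(a+b)\,u(a)\,w(b)$$
for some nowhere zero functions $u,w$. By (3), $f_e(a+b)$ is a function of $a$ times a function of $b$. Hence
$$f_e(a+b)\,f_e(0)=f_e(a)\,f_e(b),$$
so $\chi=f_e/f_e(0)$ is a character of $G$. For every socket $s\in S$ we then have
$$f_e\bigl(s(e)\bigr)=f_e(0)\prod_{l\in A_e}\chi(s_l).$$
This factor can be absorbed into the factors of the pendant edges. So $p\in H_{T/e}$, a contradiction that proves the claim.

Since $h$ takes all intermediate values, the claim shows that $h(j)<h(k)$ implies $h'(j)<h'(k)$. One side of our chosen split is $\{i\}\cup\{j:h(j)\le t\}$ for some $t$ with $1\le t<r$. Put $t'=\max\{h'(j):h(j)\le t\}$. Then this side equals $\{i\}\cup\{j:h'(j)\le t'\}$. Our split is therefore the split of the edge of $T'$ that leaves vertex $t'$ in the direction of $m$. ∎

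In particular, let $T_0$ be a tree with a vertex of degree at least four. Then $H_{T_0}$ is the scheme-theoretic intersection of the orbits of any two distinct trees obtained from $T_0$ by inserting one inner edge.
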